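\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle_u}
\newcommand{\Uin}{U_{\mathit{in}}}
\newcommand{\Uout}{U_{\mathit{out}}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ourparagraph}[1]{\vspace{0.1in}\noindent\textbf{#1}}

\title{Closed Formulas for Poisson--Delaunay Mosaics\\ of Every Order and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected number of cells with radius below a threshold in an order-$k$ Poisson--Delaunay mosaic in $\R^n$ is known up to constants that have been evaluated for $n\le 4$. We evaluate these constants in all dimensions, and also for slices of all dimensions. Each is a single contour integral of an elementary function, and a sum of at most four residues. From this we derive a generating function for the total number of cells, and sharp asymptotics with a limit law for the radius as $n\to\infty$.
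\end{abstract}

\section{Introduction}\label{sec:1}

Fix a locally finite set $X\subseteq\R^n$, with $n\ge2$, and an integer $k\ge1$. Grouping the points of space by their $k$ nearest neighbors in $X$ gives the \emph{order-$k$ Voronoi tessellation}, whose dual is the \emph{order-$k$ Delaunay mosaic}. More generally, we intersect the tessellation with a linear subspace $L$ of dimension $1\le m\le n$. We call the result a \emph{slice}, so that $m=n$ is the tessellation itself. An $(m-j)$-dimensional polyhedron $F$ of the slice is dual to a \emph{$j$-cell}. The distance to the $k$-th nearest point of $X$ has a unique minimizer on $F$. This point is the \emph{center} of the cell, and the minimum is its \emph{radius}.

From now on, $X$ is a stationary Poisson point process with density $\rho>0$, and $\Omega\subseteq L$ is a Borel set with $m$-dimensional volume $0<\norm{\Omega}<\infty$. We write $d_j^{k}(r_0)$ for the number of $j$-cells with center in $\Omega$ and radius at most $r_0$.

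For $m=n$, Edelsbrunner and Nikitenko \cite{EN19} express $\E[d_j^k(r_0)]$ in terms of constants $C_{v,u}^n$, which are the intensities of the intervals of the radius function on the order-$1$ mosaic. These are integrals over $u+1$ points on a sphere, restricted by a visibility condition, and they are evaluated in \cite{ENR17} for $n\le4$. Slices are treated for $k=1$ in \cite{EN20}, where the corresponding constants $C_{v,u}^{m,n}$ are evaluated for $m\le2$. For $k=1$ and $r_0=\infty$, the cells have since been counted in all dimensions: by Kabluchko \cite{Kab21} for $m=n$, building on \cite{KTZ20}, and by Gusakova, Kabluchko and Th\"ale \cite{GKT24} for slices. These counts are linear combinations of the constants. To our knowledge, there is no general formula for the constants themselves, and hence none for the cells below a finite threshold.

Our first result provides both. Let $\nu_n$ be the volume of the unit ball in $\R^n$, let $\sigma_n=n\nu_n$, and let $\gamma(a;\lambda)=\int_0^\lambda x^{a-1}e^{-x}\dd x$. Set
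\begin{equation}\label{eq:A}
 \kappa=n\int_0^\pi\sin^{n-1}x\dd x=\frac{\sigma_{n+1}}{\nu_n},\qquad
 A=A(\psi)=\frac n\kappa\int_0^\psi\sin^{n-1}x\dd x .
\end{equation}
The function $A$ is entire and elementary. For $0\le u\le m$, set
\[
 a_u=u+1-\frac mn,\qquad
 b_u=\frac{2(m-u+1)\,\nu_n^{m/n}\kappa^{u+1}}{n\,\sigma_{m+1}},\qquad
 w_u(\psi)=\frac1{\cos^{m-u+2}\psi\;\sin^{na_u-1}\psi},
\]
and for a polynomial $Q$ of degree at most $u+1$, define
\begin{equation}\label{eq:bracket}
 \br{Q(A)}=\frac1{2\pi\ii}\int_{\Re\psi=\pi/4}Q(A(\psi))\,w_u(\psi)\dd\psi .
\end{equation}
Vertical lines are always oriented upward. The integrand is $O(e^{-2|\Im\psi|})$ at the ends of every vertical strip, so the integral converges and the line can be shifted by the residue theorem.

\begin{theorem}[Constants and Cells]\label{thm:main}
Let $0\le v\le u\le m\le n$ with $a_u>0$, which excludes only $C^{n,n}_{0,0}=1$. Then
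\begin{equation}\label{eq:C}
 C_{v,u}^{m,n}=\frac{b_u\,\Gamma(a_u)}{(v+1)!\,(u-v)!}\,
 \Big\langle A^{u-v}\big[(1-A)^{v+1}-(-A)^{v+1}\big]\Big\rangle_u .
\end{equation}
Writing $\lambda=\rho\nu_nr_0^n$, we have for all $k\ge1$ and $1\le j\le m$ that
\begin{align}
 \frac{\E[d_j^k(r_0)]}{\rho^{m/n}\norm{\Omega}}
 &=\sum_{u=j}^m\sum_{t=0}^{u-j}
   \frac{b_u\,\br{(1-A)^tA^{u-j-t}}}{(j+1)!\,t!\,(u-j-t)!}
   \sum_{q=\max\{0,k-j-t\}}^{k-1-t}\frac{\gamma(a_u+q;\lambda)}{q!},\label{eq:dj}\\
 \frac{\E[d_0^k(r_0)]}{\rho^{m/n}\norm{\Omega}}
 &=\sum_{u=0}^m\ \sum_{v=0}^{\min\{u,k-1\}}C_{v,u}^{m,n}\,
   \frac{\gamma(a_u+k-v-1;\lambda)}{(k-v-1)!\,\Gamma(a_u)} .\label{eq:d0}
\end{align}
If $m=n$, the term $u=0$ in \eqref{eq:d0} is to be read as $1$ for $k=1$ and as $0$ for $k\ge2$.
\end{theorem}

For $m=n$, we have $C_{v,u}^{n,n}=C_{v,u}^n$, $a_u=u$, and $b_u=\frac2n(n-u+1)\kappa^u$. Our second result removes the remaining integral.

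\begin{theorem}[Finite Form]\label{thm:res}
Let $Q$ be a polynomial of degree at most $u$, and let $\tilde Q$ be any polynomial with $\tilde Q(x+1)-\tilde Q(x)=Q(x)$. Then
\[
 \br{Q(A)}=\begin{cases}
 \frac1{2\pi}\sum_{l=1}^4\Res_{\psi=l\pi/2}\,[\psi\,Q(A)w_u]&\text{if $n$ is even},\\[3pt]
 \Res_{\psi=\pi/2}\,[\tilde Q(A)w_u]+\Res_{\psi=\pi}\,[\tilde Q(A)w_u]&\text{if $n$ is odd}.
 \end{cases}
\]
If $m$ and $n$ are both even, this equals $\frac12\Res_{\psi=0}\,[Q(A)w_u]$. The constant $C_{v,u}^n$ is rational for even $n$. For odd $n$, it is a polynomial in $\pi^2$ with rational coefficients and degree at most $u/2$.
\end{theorem}

Without the threshold, the sums in Theorem \ref{thm:main} telescope.

\begin{theorem}[Total Number of Cells]\label{thm:total}
Let $D_j^k=\E[d_j^k(\infty)]/(\rho^{m/n}\norm{\Omega})$ and $A_z=A+z(1-A)$. For $0\le j\le m$ and $0\le z<1$,
\[
 \sum_{k\ge1}D_j^kz^k=\frac{n\,b_m\,\Gamma(a_m+1)}{(1-z)^{a_m}}\cdot
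 \frac1{2\pi\ii}\int_{\Re\psi=\pi/2}\frac{Z_j\dd\psi}{\sin^{na_m+1}\psi},
\]
where $Z_0=\frac{A_z^{m+1}-(1-z)^{m+1}A^{m+1}}{(m+1)!}$ and $Z_j=\frac{(z+\dots+z^j)A_z^{m-j}}{(j+1)!\,(m-j)!}$ for $j\ge1$.
\end{theorem}

For $m=n$ and $j\ge1$, the coefficient of $z$ is the formula of Kabluchko \cite{Kab21}, which we thus obtain with a different proof. Our last result concerns high dimensions.

\begin{theorem}[High Dimensions]\label{thm:high}
Let $m=n\to\infty$, and set
$E_v=\frac{1}{(v+1)\sqrt{\pi nv}}\big(\frac{2\pi n}{v+1}\big)^{v/2}\big(\frac{(v+1)^{v+1}}{v^v}\big)^{n/2}$.
For fixed $v\ge1$, and uniformly in $v\le u\le n$,
\begin{equation}\label{eq:highC}
 C_{v,u}^n=(1+o(1))\binom{u-1}{v-1}\frac{n-u+1}{n}\,e^{-uv/n}E_v .
\end{equation}
Fix $k\ge1$ and $j\ge0$ with $\mu=j+k-1\ge1$, fix $0<\alpha\le\infty$, and let $\rho\nu_nr_0^n=\alpha n$. With $\beta=\min\{\alpha,1\}$,
\begin{equation}\label{eq:highd}
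 \E[d_j^k(r_0)]=(1+o(1))\;c_{j,k}\,\frac{(n\beta e^{-\beta})^\mu}{\mu!}\,E_\mu\cdot\rho\norm{\Omega},
\end{equation}
where $c_{0,k}=1$ and $c_{j,k}=\binom{j+k}{j+1}$ for $j\ge1$.
\end{theorem}

In particular, if $r$ is the radius of the typical $j$-cell, then the distribution function of $\rho\nu_nr^n/n$ converges to $(\alpha e^{1-\alpha})^{j+k-1}$ on $[0,1]$. For $k=1$, the exponential rate in \eqref{eq:highd} is the one found for the typical Voronoi cell by Irlbeck, Kabluchko and M\"uller \cite{IKM25}, who also announce finer asymptotics for its face numbers.

\ourparagraph{Outline.}
Section \ref{sec:2} reduces the counting problem to an integral over inscribed simplices, along the lines of \cite{ENR17,EN19,EN20}. Section \ref{sec:3} evaluates this integral, which is the main new step. Section \ref{sec:4} proves Theorems \ref{thm:main} and \ref{thm:total}. Section \ref{sec:5} proves Theorem \ref{thm:res} and lists the constants for $n=5$. Section \ref{sec:6} proves Theorem \ref{thm:high}, and Section \ref{sec:7} closes with open questions.

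\section{Cells and Spheres}\label{sec:2}

This section combines the order-$k$ theory of \cite{EN19} with the slices of \cite{EN20}. We include the short proofs because neither paper covers the combination.

\ourparagraph{Anchored spheres.}
Write $x'$ for the orthogonal projection of $x$ onto $L$. As in \cite{EN20}, a sphere is \emph{anchored} if its center $p$ lies in $L$. We encode it by the pair $(p,h)$, where $h=r^2-\norm p^2$ and $r$ is the radius. The affine function
\[
 \phi_x(p,h)=\norm{x}^2-2\,x'\!\cdot p-h
\]
is negative, zero, or positive according as $x$ lies inside, on, or outside the sphere.

The following holds with probability $1$. No anchored sphere passes through $m+2$ points of $X$. Every set $U\subseteq X$ of $u+1\le m+1$ points has affinely independent projections. Hence there is a unique anchored sphere through $U$ whose center has the form $p=\sum_{x\in U}\zeta_xx'$ with $\sum\zeta_x=1$. This \emph{sphere of $U$} passes through no other point of $X$, and all $\zeta_x$ are non-zero. We set $V=\{x\in U\mid\zeta_x>0\}$ and $v=|V|-1$, and we call $(v,u)$ the \emph{type} of $U$.

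For disjoint finite sets $I,O\subseteq X$, not both empty, let $P(I,O)$ be the convex set of pairs $(p,h)$ with $\phi_x\le0$ for $x\in I$, with $\phi_x=0$ for $x\in O$, and with $\phi_x\ge0$ for all other $x\in X$. By general position, it is empty or has dimension $m+1-|O|$. We intersect with $L$ the description of the order-$k$ Voronoi polyhedra in \cite[Section 2]{EN19}. It says that projection to $L$ matches the $(m-j)$-polyhedra of the slice one-to-one with the non-empty sets $P(I,O)$ for which
\begin{equation}\label{eq:cells}
 |O|=j+1\text{ and }k-j\le|I|\le k-1\quad\text{if }j\ge1,\qquad\quad
 O=\emptyset\text{ and }|I|=k\quad\text{if }j=0 .
\end{equation}
The smallest sphere in $P(I,O)$ above a point $p$ passes through the $k$-th nearest neighbor of $p$. So the center and the radius of a cell are those of the smallest sphere in $P(I,O)$.

\begin{lemma}[Smallest Spheres]\label{lem:kkt}
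Every non-empty $P(I,O)$ contains a unique smallest sphere, and this is the sphere of some set $U$. The sphere of $U$ is the smallest sphere in $P(I,O)$ iff there is a partition $U=\Uin\cup O\cup\Uout$ with $\Uin\subseteq V$ and $\Uout\subseteq U\setminus V$ such that $I$ consists of $\Uin$ and the points of $X$ inside the sphere.
\end{lemma}
\begin{proof}
We minimize $r^2=h+\norm p^2$. The sublevel sets in $P(I,O)$ are compact because $r\ge\norm{x-p}$ for $x\in I\cup O$. The function is linear in $h$ and strictly convex in $p$, so the minimizer is unique. Let $U$ be the set of points of $X$ on the sphere $(p,h)\in P(I,O)$. The problem is convex, with locally finitely many affine constraints. Hence $(p,h)$ is optimal iff it satisfies the Karush--Kuhn--Tucker condition
\[
 (2p,1)=\sum\nolimits_{x\in U}\zeta_x\,(2x',1),
\]
with $\zeta_x\ge0$ for $x\in U\cap I$ and $\zeta_x\le0$ for $x\in U\setminus(I\cup O)$. This is the claim.
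\end{proof}

\ourparagraph{Expected numbers.}
We use the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW08}: for measurable $F\ge0$ and $u\le N$,
\begin{equation}\label{eq:BP}
 \int_{(\R^N)^{u+1}}F(\mathbf x)\dd\mathbf x=g_{N,u}\int_M\int_{M^\perp}\int_{M^{u+1}}
 F(z+\mathbf x)\,\Delta(\mathbf x)^{N-u}\dd\mathbf x\dd z\dd M .
\end{equation}
Here $M$ is a uniformly random linear $u$-plane, $\Delta$ is $u!$ times the volume of the simplex, and $g_{N,u}=\sigma_N\cdots\sigma_{N-u+1}/(\sigma_1\cdots\sigma_u)$.

Assume $a_u>0$, and let $S$ be the unit sphere in $\R^u\times\R^{n-m}$. For $\yy=(y_0,\dots,y_u)\in S^{u+1}$, let $y_l'$ be the projection of $y_l$ to $\R^u$, and let $\Delta=\Delta(y_0',\dots,y_u')$. If $\Delta>0$, let $\zeta=(\zeta_0,\dots,\zeta_u)$ be the barycentric coordinates of the origin with respect to the $y_l'$. They are non-zero almost everywhere. Put $s=m-u+1$, put $e_l=1$ for $l\le v$ and $e_l=-1$ for $l>v$, and define
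\begin{equation}\label{eq:W}
 W=\int_{S^{u+1}}\Delta^s\,\mathbf 1[e_l\zeta_l>0\text{ for all }l]\dd\yy,\qquad
 C_{v,u}^{m,n}=\frac{\Gamma(a_u)\,g_{m,u}\,W}{n\,\nu_n^{a_u}(v+1)!\,(u-v)!}.
\end{equation}
The case $q=0$ of the next lemma shows that these are the constants of \cite{ENR17,EN20}.

\begin{lemma}[Expected Number of Spheres]\label{lem:spheres}
Let $a_u>0$. The expected number of sets $U\subseteq X$ of type $(v,u)$ whose sphere has center in $\Omega$, radius at most $r_0$, and $q$ points of $X$ inside is
\[
 C_{v,u}^{m,n}\,\frac{\gamma(a_u+q;\lambda)}{q!\,\Gamma(a_u)}\cdot\rho^{m/n}\norm{\Omega}.
\]
\end{lemma}
\begin{proof}
By the Slivnyak--Mecke formula, we have to integrate
$\frac{\rho^{u+1}}{(u+1)!}\,e^{-\rho\nu_nr^n}(\rho\nu_nr^n)^q/q!$
over all tuples $(x_0,\dots,x_u)$ with the required type, center, and radius $r$. Apply \eqref{eq:BP} in $L$ to the projections $x_l'$. Then substitute $x_l=p+ry_l$, where $p\in z+M$ is the center of the sphere of the tuple and $y_l$ is a unit vector in $M\times L^\perp$. The component of $\dd x_l$ normal to the sphere is $y_l'\cdot\!\dd p+\dd r$, so the Jacobian is $r^{(u+1)(u+n-m-1)}\Delta$. The factor from \eqref{eq:BP} is $(r^u\Delta)^{m-u}$. The volume element thus becomes $g_{m,u}\,r^{na_u-1}\Delta^s\dd\yy\dd r\dd p\dd M$, with $p$ ranging over $L$. The integral over $\yy$ is $\binom{u+1}{v+1}W$, and the integral over $r$ gives the incomplete Gamma function.
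\end{proof}

If $a_u=0$, then $m=n$ and $u=0$, and the spheres are the points of $X$, with radius $0$ and $q=0$.

\section{Inscribed Simplices}\label{sec:3}

We now compute $W$. The idea is to lift the points to a sphere in $\R^{n+2}$. There the weight $\Delta^s$ is exactly the Jacobian in the density, at the origin, of a weighted sum of independent points. A Fourier transform then separates the points, as in Kluyver's treatment of random flights \cite{Klu06}.

\ourparagraph{Separating the points.}
Let $\tau$ be the first coordinate of a uniformly random point on the unit sphere $\mathbb S^{n+1}\subseteq\R^{n+2}$, and let $\varphi(\theta)=\E[e^{\ii\theta\tau}]$. For $\theta\in\R^{u+1}$, write $\ell(\theta)=\sum e_l\theta_l$ and $\ell_+=\max\{\ell,0\}$. For $\eps>0$, set
\[
 H_\eps=\int_{(0,\infty)^{u+1}}\ell_+(\theta)^s\prod_{l=0}^ue^{-\eps\theta_l}\varphi(\theta_l)\dd\theta .
\]

\begin{lemma}[Separation]\label{lem:sep}
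With $N=m+2$, we have
$\displaystyle g_{N,u}W=\frac{\sigma_{n+2}^{u+1}\,\sigma_N}{(2\pi)^N}\,\lim_{\eps\downarrow0}H_\eps$.
\end{lemma}
\begin{proof}
Let $\Theta=\{\theta\mid\theta_l>0,\ \sum\theta_l=1\}$, with the measure $\dd\theta_1\cdots\dd\theta_u$. Let $f=\ell_+^s$ on $\Theta$, and let $f=0$ on the rest of the affine hull of $\Theta$. We first remove the signs with the reflections of \cite{ENR17}, proving that
\begin{equation}\label{eq:reflect}
 W=\int_{S^{u+1}}\Delta^sf(\zeta)\dd\yy .
\end{equation}
Suppose $\zeta\in\Theta$ and $\ell(\zeta)>0$, and replace each $y_l$ by $e_ly_l$. The new barycentric coordinates of the origin are $e_l\zeta_l/\ell(\zeta)$. The product $|\zeta_l|\Delta$ is the absolute determinant of the projected points other than $y_l'$, so it does not change. Hence the new value of $\Delta$ is $\ell(\zeta)\Delta$. Conversely, reflecting a tuple with $e_l\zeta_l>0$ for all $l$ gives a tuple with coordinates $|\zeta_l|/\sum_i|\zeta_i|$, at which $\ell>0$. Reflections preserve the measure, and \eqref{eq:reflect} follows.

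Next, write $\R^{n+2}=\R^N\times\R^{n-m}$, and let $Y'$ be the projection of $Y\in\mathbb S^{n+1}$ to $\R^N$. Let
\[
 K_\eps(x)=(2\pi)^{-N}\int_{\R^N}e^{\ii\,\xi\cdot x-\eps\norm\xi}\dd\xi
\]
be the Poisson kernel. It is a radial probability density proportional to $\eps(\eps^2+\norm x^2)^{-(N+1)/2}$. We evaluate
\[
 J_\eps=\int_{(\mathbb S^{n+1})^{u+1}}\int_\Theta f(\theta)\,K_\eps\Big(\sum\nolimits_l\theta_lY_l'\Big)\dd\theta\dd\mathbf Y
\]
in two ways. Inserting the definition of $K_\eps$ and using polar coordinates for $\xi$ gives
\begin{equation}\label{eq:fourier}
 J_\eps=\frac{\sigma_{n+2}^{u+1}\sigma_N}{(2\pi)^N}\int_\Theta\int_0^\infty
 f(\theta)\,t^{N-1}e^{-\eps t}\prod_l\varphi(t\theta_l)\dd t\dd\theta
 =\frac{\sigma_{n+2}^{u+1}\sigma_N}{(2\pi)^N}\,H_\eps .
\end{equation}
The last step holds because $N-1=s+u$, where $t^s$ comes from the homogeneity of $\ell_+^s$ and $t^u$ is the Jacobian of $(t,\theta)\mapsto t\theta$.

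For the second evaluation, write $Y_l=z+\varrho y_l$. Here $M$ is the direction of the affine hull of the $Y_l'$, the vector $z\in M^\perp\subseteq\R^N$ is the point of this hull nearest to the origin, $\varrho=(1-\norm z^2)^{1/2}$, and $y_l$ is a unit vector in $M\times\R^{n-m}$. Then
\begin{equation}\label{eq:BPsphere}
 \dd\mathbf Y=g_{N,u}\;\varrho^{(u+1)(u+n-m-2)}\,(\varrho^u\Delta)^{N-u}\dd\yy\dd z\dd M .
\end{equation}
To verify this, take a continuous test function with compact support in the open set where the $Y_l'$ are affinely independent and $\norm z<1$. This set has full measure. Integrate the function over the shells $1\le\norm{Y_l}^2\le1+2\eta$ using \eqref{eq:BP}, divide by $\eta^{u+1}$, and let $\eta\downarrow0$. Each point contributes the factor $\varrho^{u+n-m-2}$, which gives \eqref{eq:BPsphere}.

We have $\sum\theta_lY_l'=z+x$ with $x=\varrho\sum\theta_ly_l'\in M$, and $\dd x=\varrho^u\Delta\dd\theta$. Since $K_\eps$ is radial, we may fix $M=\R^u$. Using $N-u-1=s$, we get
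\[
 J_\eps=g_{N,u}\int_{\R^N}K_\eps(z+x)\,\Psi(z,x)\dd z\dd x,\qquad
 \Psi(z,x)=\varrho^{na_u-2}\int_{S^{u+1}}\Delta^sf\big(\zeta(x/\varrho)\big)\dd\yy .
\]
Here $\zeta(x/\varrho)$ denotes the barycentric coordinates of $x/\varrho$ with respect to the $y_l'$, and $\Psi=0$ for $\norm z\ge1$. The function $\Psi$ vanishes outside the unit ball, and it is integrable because $na_u-2\ge-1$. It is continuous at the origin by dominated convergence, because $f$ is bounded and is continuous wherever no coordinate vanishes. Therefore $J_\eps\to g_{N,u}\Psi(0,0)$, which equals $g_{N,u}W$ by \eqref{eq:reflect}. Comparison with \eqref{eq:fourier} completes the proof.
\end{proof}

\ourparagraph{Laplace transform.}
For $\Re\omega>0$, let
\begin{equation}\label{eq:Lambda}
 \Lambda(\omega)=\int_0^\infty e^{-\omega\theta}\varphi(\theta)\dd\theta=\E\Big[\frac1{\omega-\ii\tau}\Big].
\end{equation}
The function $\varphi$ is a constant multiple of $\theta^{-n/2}$ times the Bessel function of order $n/2$. It satisfies $\theta\varphi''+(n+1)\varphi'+\theta\varphi=0$ and $\varphi(0)=1$. It is $O(\theta^{-(n+1)/2})$ and thus integrable, so $\Lambda$ is bounded on the right half-plane. The Laplace transform of the differential equation is
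\[
 (1+\omega^2)\Lambda'-(n-1)\,\omega\Lambda=-n .
\]
With $\omega=\cot\psi$, this says that $\Lambda(\cot\psi)\sin^{n-1}\psi$ has derivative $n\sin^{n-1}\psi$. This product tends to $0$ as $\psi\downarrow0$. Using also $A(\pi-\psi)=1-A(\psi)$, we obtain
\begin{equation}\label{eq:LambdaA}
 \Lambda(\cot\psi)=\frac{\kappa A(\psi)}{\sin^{n-1}\psi},\qquad
 \Lambda(-\cot\psi)=\frac{\kappa\,(1-A(\psi))}{\sin^{n-1}\psi}.
\end{equation}
The cotangent maps the strip $0<\Re\psi<\pi$ conformally onto $\mathcal D=\mathbb C\setminus\{\ii y\mid y\in\R,\ |y|\ge1\}$, so \eqref{eq:LambdaA} continues $\Lambda$ analytically to $\mathcal D$. Since $|\Lambda(\omega)+\Lambda(-\omega)|=\kappa|1+\omega^2|^{(n-1)/2}$, the continuation is bounded on bounded subsets of $\mathcal D$.

\begin{lemma}[Contour Integral]\label{lem:contour}
$\displaystyle\lim_{\eps\downarrow0}H_\eps=s!\,\kappa^{u+1}\big\langle A^{u-v}[(1-A)^{v+1}-(-A)^{v+1}]\big\rangle_u$.
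\end{lemma}
\begin{proof}
Let $0<\delta<\eps$. We have $\ell_+^s=\frac{s!}{2\pi\ii}\int_{\Re\omega=\delta}e^{\omega\ell}\omega^{-s-1}\dd\omega$, and this converges absolutely because $s\ge1$. Fubini's theorem gives
\[
 H_\eps=\frac{s!}{2\pi\ii}\int_{\Re\omega=\delta}
 \frac{\Lambda(\eps-\omega)^{v+1}\Lambda(\eps+\omega)^{u-v}}{\omega^{s+1}}\dd\omega .
\]
The expectation in \eqref{eq:Lambda} is analytic outside the segment $[-\ii,\ii]$, is odd, and is $O(1/|\omega|)$ at infinity. So the factor $\Lambda(\eps-\omega)$ extends analytically to the complement of the segment $\eps+[-\ii,\ii]$, and the extension equals $-\Lambda(\omega-\eps)$ for $\Re\omega>\eps$. We close the contour on the right and shrink it to this segment. The left side is traversed upward and the right side downward. The endpoints contribute nothing because $\Lambda$ is bounded near them. After a shift by $\eps$, we have
\[
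 H_\eps=\frac{s!}{2\pi\ii}\int_{-\ii}^{\ii}
 \frac{\big[\Lambda(-\omega)^{v+1}-(-\Lambda(\omega))^{v+1}\big]\,\Lambda(\omega+2\eps)^{u-v}}{(\omega+\eps)^{s+1}}\dd\omega .
\]
This integrand is analytic in the part of $\mathcal D$ with $\Re\omega>-\eps$, so we may replace the segment by the right half of the unit circle. On this arc, we let $\eps\downarrow0$ by bounded convergence. Finally, substitute $\omega=\cot\psi$ and use \eqref{eq:LambdaA}. The arc becomes the line $\Re\psi=\pi/4$, traversed downward, and the sign in $\dd\omega=-\dd\psi/\sin^2\psi$ reverses this orientation. The denominator contains $\cos\psi$ to the power $s+1=m-u+2$, and $\sin\psi$ to the power $(n-1)(u+1)+2-(s+1)=na_u-1$, as required.
\end{proof}

\section{Counting}\label{sec:4}

We now assemble the constants and sum over the types.

\ourparagraph{Proof of Theorem \ref{thm:main}.}
The identity $\sigma_{l+2}=2\pi\nu_l=2\pi\sigma_l/l$ gives
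$g_{m,u}/g_{m+2,u}=m!/[(m-u)!\,(2\pi)^u]$,
and the duplication formula for the Gamma function gives $m!\,\nu_m\sigma_{m+1}=2(2\pi)^m$. Lemmas \ref{lem:sep} and \ref{lem:contour} therefore yield
\[
 g_{m,u}W=\frac{2s\,\nu_n^{u+1}\kappa^{u+1}}{\sigma_{m+1}}\,
 \big\langle A^{u-v}[(1-A)^{v+1}-(-A)^{v+1}]\big\rangle_u .
\]
Inserting this into \eqref{eq:W} proves \eqref{eq:C}.

Now consider a set $U$ of type $(v,u)$ with $q$ points inside its sphere. By Lemma \ref{lem:kkt} and \eqref{eq:cells}, this sphere is the smallest sphere of a $0$-cell iff $q+v+1=k$, and the cell is then unique since $\Uin=V$. Together with Lemma \ref{lem:spheres}, this proves \eqref{eq:d0}.

Let $j\ge1$. For every $t$ with $k-j\le q+t\le k-1$, the sphere accounts for $\binom{v+1}{t}\binom{u-v}{u-j-t}$ cells of dimension $j$, one for each choice of $\Uin\subseteq V$ of size $t$ and $\Uout\subseteq U\setminus V$ of size $u-j-t$. We multiply this number with the expectation in Lemma \ref{lem:spheres} and sum over $v$. The binomial theorem gives
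\[
 \sum_{v=-1}^u\binom{v+1}{t}\binom{u-v}{u-j-t}\frac{x^{v+1}y^{u-v}}{(v+1)!\,(u-v)!}
 =\frac{x^t\,y^{u-j-t}\,(x+y)^{j+1}}{(j+1)!\,t!\,(u-j-t)!}.
\]
By \eqref{eq:C}, we need the value at $(x,y)=(1-A,A)$ minus the value at $(-A,A)$. The terms for $v=-1$ cancel in this difference. Since $x+y$ is $1$ in the first case and $0$ in the second, we get \eqref{eq:dj}. \qed

\ourparagraph{Proof of Theorem \ref{thm:total}.}
Let $F$ be $A$ plus a constant. For $0\le l\le u+1$, define
\[
 T_u(F,l)=\frac{2\nu_n^{m/n}\kappa^{u+1}\Gamma(a_u+1)}{\sigma_{m+1}\,l!}\cdot\frac1{2\pi\ii}
 \int_{\Re\psi=\pi/4}\frac{F^l\dd\psi}{\cos^{m-u}\psi\,\sin^{na_u+1}\psi},
\]
and put $T_u(F,-1)=0$. The derivative of $F^l\cos^{-(m-u+1)}\psi\,\sin^{-na_u}\psi$ integrates to zero along the line. Since $F'=\frac n\kappa\sin^{n-1}\psi$, this means that for $a_u>0$,
\begin{equation}\label{eq:tele}
 b_u\Gamma(a_u)\,\br{F^l}/l!=T_u(F,l)-T_{u-1}(F,l-1).
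\end{equation}
Put $B=A+z/(1-z)$, so that $A_z=(1-z)B$, and recall that $\sum_q\Gamma(a+q)z^q/q!=\Gamma(a)(1-z)^{-a}$. For $j\ge1$, equations \eqref{eq:dj} and \eqref{eq:tele} give
\[
 \sum_kD_j^kz^k=\frac{z+\dots+z^j}{(j+1)!\,(1-z)^{a_j}}\sum_{u=j}^m
 \frac{b_u\Gamma(a_u)\br{B^{u-j}}}{(u-j)!}
 =\frac{(z+\dots+z^j)\,T_m(B,m-j)}{(j+1)!\,(1-z)^{a_j}} .
\]
For $j=0$ and $m<n$, equations \eqref{eq:C}, \eqref{eq:d0} and \eqref{eq:tele} give
\begin{align*}
 \sum_kD_0^kz^k&=(1-z)^{m/n}\sum_{u=0}^m\frac{b_u\Gamma(a_u)\br{B^{u+1}-A^{u+1}}}{(u+1)!}\\
 &=(1-z)^{m/n}\big[T_m(B,m+1)-T_m(A,m+1)\big],
\end{align*}
because $T_{-1}(B,0)=T_{-1}(A,0)$. For $m=n$, the term $u=0$ is $z$. This equals $(1-z)[T_0(B,1)-T_0(A,1)]$, because the odd function $1/(\cos^n\psi\sin\psi)$ has residue $1$ at the origin and thus integral $\pi\ii$ along the line. So the sum telescopes to the same expression. The integrand of $T_m$ has no pole at $\pi/2$, and moving the line there gives the claim. \qed

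\section{Residues}\label{sec:5}

The integrals \eqref{eq:bracket} reduce to residues because their integrands are periodic up to a shift of $A$. Kabluchko \cite{Kab21} evaluates his integrals, which have no cosine in the denominator, by residues in a similar spirit.

\ourparagraph{Proof of Theorem \ref{thm:res}.}
Let $n$ be even. Then $A$ is a polynomial in $\cos\psi$, so $Q(A)w_u$ has period $2\pi$. The integrals of $\psi\,Q(A)w_u$ along $\Re\psi=\pi/4+2\pi$ and $\Re\psi=\pi/4$ thus differ by $2\pi\cdot2\pi\ii\,\br{Q(A)}$, and the residue theorem gives the first formula. If $m$ is also even, then $Q(A)w_u$ is odd. Its integrals along $\Re\psi=\pm\pi/4$ are then opposite, and they differ by $2\pi\ii$ times the residue at $0$. For $m=n$, this residue and $\kappa$ are rational, and so is $C_{v,u}^n$.

Let $n$ be odd. The two exponents in $w_u$ add up to the even number $(n-1)(u+1)+2$, so $w_u$ has period $\pi$, while $A(\psi+\pi)=A(\psi)+1$. The integrals of $\tilde Q(A)w_u$ along $\Re\psi=\pi/4+\pi$ and $\Re\psi=\pi/4$ converge because $\deg\tilde Q\le u+1$. They differ by $2\pi\ii\,\br{Q(A)}$, which gives the second formula.

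Finally, let $m=n$ be odd, so that $b_u$ is a rational multiple of $\pi^u$. The polynomial in \eqref{eq:C} has degree at most $u$, and we can choose $\tilde Q$ with rational coefficients. At each of the two poles $\psi_0$, we have $A(\psi_0+x)=A(\psi_0)+G(x)/\pi$, where $A(\psi_0)\in\{\frac12,1\}$ and $G$ is odd with rational Taylor coefficients. The Laurent series of $w_u(\psi_0+x)$ has rational coefficients and the parity of $x^{u+1}$. Hence the residue of $G^lw_u$ is rational, and it vanishes unless $l\equiv u\pmod 2$. Since $l\le u+1$, only the powers $\pi^{u-l}$ with $u-l$ even and non-negative occur. \qed

\ourparagraph{Examples.}
For $n=2$, we have $A=(1-\cos\psi)/2$ and $\kappa=4$. We recover $C_{1,1}^2=2$ and $C_{1,2}^2=C_{2,2}^2=1$ from \cite{ENR17}, and $C_{0,1}^{1,2}=4/\pi-1$ from \cite{EN20}. Table \ref{tbl:five} lists the constants in the first dimension not covered by \cite{ENR17}. They satisfy the Euler relation $\sum_u(-1)^uC_{u,u}^5=0$. The entries with $u=5$ add up to $1296000\,\pi^4/676039$, which is the known intensity of the $5$-simplices.

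\begin{table}[hbt]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|r}
$(v,u)$ & $C_{v,u}^5$ & rounded\\\hline
$(1,1)$ & $16$ & $16.00$\\
$(1,2)$ & $\frac{675}{128}\pi^2-40$ & $12.05$\\
$(2,2)$ & $\frac{225}{128}\pi^2+40$ & $57.35$\\
$(1,3)$ & $25-\frac{61275}{36608}\pi^2$ & $8.48$\\
$(2,3)$ & $\frac{1575}{128}\pi^2-50$ & $71.44$\\
$(3,3)$ & $\frac{1575}{256}\pi^2+25$ & $85.72$\\
$(1,4)$ & $\frac{1330675}{163072}\pi^2-\frac{50625}{65536}\pi^4$ & $5.29$\\
$(2,4)$ & $\frac{151875}{65536}\pi^4-\frac{2763925}{163072}\pi^2$ & $58.46$\\
$(3,4)$ & $\frac{50625}{65536}\pi^4+\frac{1125}{256}\pi^2$ & $118.62$\\
$(4,4)$ & $\frac{10125}{65536}\pi^4+\frac{1125}{256}\pi^2$ & $58.42$\\
$(1,5)$ & $\big(\frac{50625}{65536}-\frac{648000}{676039}\big)\pi^4+\frac{102325}{49049}\pi^2$ & $2.47$\\
$(2,5)$ & $\big(\frac{2592000}{676039}-\frac{50625}{16384}\big)\pi^4-\frac{204650}{49049}\pi^2$ & $31.31$\\
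$(3,5)$ & $\big(\frac{50625}{32768}-\frac{648000}{676039}\big)\pi^4+\frac{102325}{49049}\pi^2$ & $77.71$\\
$(4,5)$ & $\frac{10125}{16384}\pi^4$ & $60.20$\\
$(5,5)$ & $\frac{10125}{65536}\pi^4$ & $15.05$
\end{tabular}
\caption{The constants for $m=n=5$. The remaining ones are $C_{0,0}^5=1$ and $C_{0,u}^5=0$ for $u\ge1$.}
\label{tbl:five}
\end{table}

\section{High Dimensions}\label{sec:6}

In this section, $m=n$ and $v\ge1$ is fixed. All implied constants are independent of $u$ and $n$. We move the line in \eqref{eq:bracket} to $\psi=\psi_0+\ii y$, where $0<\psi_0<\pi/2$ and $\tan^2\psi_0=v$. On this line,
\begin{equation}\label{eq:moduli}
 |\cos\psi|^2=\frac1{v+1}+\sinh^2y,\qquad|\sin\psi|^2=\frac v{v+1}+\sinh^2y .
\end{equation}
Put $\omega=\cot\psi$ and $R=\omega\Lambda(\omega)$. By \eqref{eq:LambdaA}, we have $A=R\sin^n\psi/(\kappa\cos\psi)$.

\begin{lemma}[Uniform Expansion]\label{lem:R}
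Uniformly on the line, $R=1-\frac1n\tan^2\psi+O(n^{-2})$.
\end{lemma}
\begin{proof}
By \eqref{eq:Lambda} and the symmetry of $\tau$,
\[
 R=\E\Big[\frac{\omega^2}{\omega^2+\tau^2}\Big]
 =1-\frac{\E[\tau^2]}{\omega^2}+\frac1{\omega^2}\,\E\Big[\frac{\tau^4}{\omega^2+\tau^2}\Big].
\]
We have $|\omega|^2\ge1/v$ by \eqref{eq:moduli}, and $\Re\omega=\sin\psi_0\cos\psi_0/|\sin\psi|^2=\frac{\sqrt v}{v+1}|1+\omega^2|$. One of the numbers $|\omega\pm\ii\tau|$ is at least $|\omega|$, and the other is at least $\Re\omega$. Hence $|\omega^2+\tau^2|\ge|1+\omega^2|/(v+1)$, and therefore
\[
 1-\tau^2\le|1+\omega^2|+|\omega^2+\tau^2|\le(v+2)\,|\omega^2+\tau^2| .
\]
The variable $\tau^2$ has the Beta distribution with parameters $\frac12$ and $\frac{n+1}2$. This gives $\E[\tau^2]=\frac1{n+2}$ and $\E[\tau^4/(1-\tau^2)]=\frac3{(n-1)(n+2)}$, and the claim follows.
\end{proof}

\ourparagraph{Proof of Theorem \ref{thm:high}.}
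Expanding $(1-A)^{v+1}$ in \eqref{eq:C}, we get
\[
 C_{v,u}^n=\frac{2(n-u+1)}{n\,v(v+1)}\binom{u-1}{v-1}\sum_{l=0}^v(-1)^l\binom{v+1}{l}
 \frac{\kappa^{v-l}}{2\pi}\int_{\R}\frac{R^{u-v+l}\dd y}{\cos^{n-v+l+2}\psi\;\sin^{n(v-l)-1}\psi}.
\]
By Lemma \ref{lem:R} and $|\tan^2\psi|\le v$, the numerators are $\exp(-\frac un\tan^2\psi)(1+O(1/n))$. In particular, they are uniformly bounded. By \eqref{eq:moduli} and the integrability of $|\sin\psi|/|\cos\psi|^2$, the $l$-th integral is $O(\cos^{-n}\psi_0\,\sin^{-n(v-l)}\psi_0)$.

For $l=0$, substitute $y=x/\sqrt n$. At $\psi_0$, the function $-\log(\cos\psi\sin^v\psi)$ has first derivative $0$ and second derivative $2(v+1)$. So the reciprocal of the denominator, divided by its value at $y=0$, converges to $e^{-(v+1)x^2}$. By \eqref{eq:moduli}, its modulus is at most $(1+x^2/4)^{-1}$ for large $n$. Dominated convergence shows that, uniformly in $u$, the term $l=0$ of the sum is
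\[
 (1+o(1))\,\frac{\kappa^v\,e^{-uv/n}}{2\sqrt{\pi n(v+1)}}\;(v+1)^{(n-v+2)/2}\Big(\frac{v+1}v\Big)^{(nv-1)/2}.
\]
The terms with $l\ge1$ are exponentially smaller because $\sin\psi_0<1$. Inserting $\kappa\sim\sqrt{2\pi n}$ gives \eqref{eq:highC}.

To prove \eqref{eq:highd}, we use Lemmas \ref{lem:kkt} and \ref{lem:spheres}. A sphere that accounts for a $j$-cell has $V\subseteq\Uin\cup O$, so \eqref{eq:cells} implies $v\le\mu$. If $v=\mu$, then $q=0$, and every such sphere accounts for $c_{j,k}$ cells.

The types with $v<\mu$ are negligible. Those with $v=0$ and $u\ge1$ do not occur: if $\zeta_0$ were the only positive coordinate, then $\sum\zeta_ly_l=0$ would give $\zeta_0\le\sum_{l\ge1}|\zeta_l|=\zeta_0-1$. The type $(0,0)$ contributes at most $\rho\norm\Omega$. For $1\le v<\mu$, the number of cells per sphere and the factor $\Gamma(u+q)/\Gamma(u)$, with $q\le k$, are bounded by a fixed power of $n$. On the other hand, $E_v/E_\mu$ is exponentially small because $(v+1)^{v+1}/v^v$ increases with $v$.

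It remains to sum over the types $(\mu,u)$. By the law of large numbers, $\gamma(u;\alpha n)/\Gamma(u)$ tends to $1$ if $u/n\to x<\alpha$, and to $0$ if $u/n\to x>\alpha$. By \eqref{eq:highC}, the sum is a Riemann sum, and
\[
 \sum_{u=\mu}^nC_{\mu,u}^n\frac{\gamma(u;\alpha n)}{\Gamma(u)}
 \sim\frac{n^\mu E_\mu}{(\mu-1)!}\int_0^\beta x^{\mu-1}(1-x)e^{-\mu x}\dd x
 =\frac{(n\beta e^{-\beta})^\mu}{\mu!}\,E_\mu .
\]
This proves \eqref{eq:highd}. \qed

\section{Discussion}\label{sec:7}

Theorems \ref{thm:main} and \ref{thm:res} give the expected number of cells in finite form for every order, cell dimension, threshold, and slice. The visibility condition, which couples all vertices of the inscribed simplex, survives only in the exponents of $A$ and $1-A$. The same constants govern the radius function of random polytopes inscribed in a sphere \cite{EN18}, so the formulas there become explicit as well.

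Two questions are not addressed here. Theorem \ref{thm:high} keeps $v$, $j$ and $k$ fixed, and it would be interesting to extract from \eqref{eq:C} the asymptotics when they grow with $n$. Furthermore, all our results concern expectations, and we do not know whether the variances have comparable formulas.

\begin{thebibliography}{99}
\bibitem{EN18} H. Edelsbrunner and A. Nikitenko. Random inscribed polytopes have similar radius functions as Poisson--Delaunay mosaics. \emph{Ann. Appl. Probab.} 28 (2018). arXiv:1705.02870.
\bibitem{EN19} H. Edelsbrunner and A. Nikitenko. Poisson--Delaunay mosaics of order $k$. \emph{Discrete Comput. Geom.} 62 (2019). arXiv:1709.09380.
\bibitem{EN20} H. Edelsbrunner and A. Nikitenko. Weighted Poisson--Delaunay mosaics. \emph{Theory Probab. Appl.} 64 (2020). arXiv:1705.08735.
\bibitem{ENR17} H. Edelsbrunner, A. Nikitenko and M. Reitzner. Expected sizes of Poisson--Delaunay mosaics and their discrete Morse functions. \emph{Adv. Appl. Probab.} 49 (2017), 745--767.
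\bibitem{GKT24} A. Gusakova, Z. Kabluchko and C. Th\"ale. Sectional Voronoi tessellations: characterization and high-dimensional limits. \emph{Bernoulli} 30 (2024).
\bibitem{IKM25} M. Irlbeck, Z. Kabluchko and T. M\"uller. On the shape of the typical Poisson--Voronoi cell in high dimensions. arXiv:2506.02607 (2025).
\bibitem{Kab21} Z. Kabluchko. Angles of random simplices and face numbers of random polytopes. \emph{Adv. Math.} 380 (2021). arXiv:1909.13335.
\bibitem{KTZ20} Z. Kabluchko, C. Th\"ale and D. Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \emph{Adv. Math.} 374 (2020), 107333.
\bibitem{Klu06} J. C. Kluyver. A local probability problem. \emph{Proc. Kon. Akad. Wetensch. Amsterdam} 8 (1906), 341--350.
\bibitem{SW08} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, Berlin, 2008.
\end{thebibliography}

\end{document}
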